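\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{On sumsets of squares and the mean ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\eps>0$ there is an $m$ for which the first $N$ squares contain, up to scaling, only $O(N^\eps)$ sumsets $B+C$ with $|B|=|C|=m$. A similar bound holds for every polynomial of degree at least two. We deduce that the mean ergodic theorem along the squares fails for an isometry of a uniformly convex Banach space, and that the same happens along every non-linear polynomial.
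\end{abstract}

\section{Introduction}

Let $P$ be a polynomial with rational coefficients. A {\it $P$-grid} of size $s\times t$ is a matrix $(a_{ij})$ for which
\[
P(a_{ij})=x_i+y_j\qquad(1\leq i\leq s,\ 1\leq j\leq t),
\]
where $x_1,\dots,x_s$ are distinct and $y_1,\dots,y_t$ are distinct. Thus integer grids record the sumsets $B+C$ contained in $P(\Z)$. The {\it height} of an integer grid is $\max|a_{ij}|$, and the grid is {\it primitive} if its entries have no common factor.

\begin{theorem}\label{theo:count}
Let $P$ have degree $d\geq2$ and let $\eps>0$. The following hold for every sufficiently large $m$, with implied constants depending on $P$, $\eps$ and $m$.
\begin{enumerate}[\upshape (i)]
\item If $P(z)=z^d$, there are $O(N^\eps)$ primitive integer $P$-grids of size $m\times m$ and height at most $N$.
\item If $P$ is not of the form $\alpha(z-\beta)^d+\gamma$, there are $O(N^\eps)$ integer $P$-grids of size $m\times m$ and height at most $N$.
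\end{enumerate}
\end{theorem}

The remaining polynomials reduce to case (i) by a linear substitution. A consequence is that the values of $P$ contain no large sumset once an arbitrarily small proportion of them is discarded; see Corollary \ref{cor:density}.

The search for sumsets in the squares goes back to Euler; see Alon, Angel, Benjamini and Lubetzky \cite{aabl} and Cilleruelo and Granville \cite{cg}. No $m\times m$ grid is expected to exist for large $m$, and this follows from the Bombieri--Lang conjecture by the work of Caporaso, Harris and Mazur \cite{chm}. We do not prove that conjectural statement. Unconditionally, Gyarmati \cite{gyarmati} showed that a grid of height $N$ has $m=O(\log N)$, and for fixed $m\geq2$ the divisor bound gives $O(N^{2+\eps})$ grids. For our application the exponent must be brought below $1$.

Our tool is the determinant method of Bombieri and Pila \cite{bp} and Heath-Brown \cite{hb}. Ellenberg, Lawrence and Venkatesh \cite{elv} obtained bounds of the form $N^\eps$ by applying it repeatedly when all subvarieties have large degree, and we borrow this scheme. Greenfeld, Iliopoulou and Peluse \cite{gip} applied the method to varieties defined by many square roots, in their work on integer distance sets. The difficulty here is that enlarging a grid increases the dimension as well as the degree. We overcome it by showing that rows and columns can be added indefinitely, at a summable cost in the exponent, while the dimension is held fixed.

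Our second theorem concerns the ergodic averages
\begin{equation}\label{eq:averages}
\frac1N\sum_{n=1}^NT^{P(n)}x,
\end{equation}
where $T$ is an operator on a Banach space $X$ and $x\in X$.

\begin{theorem}\label{theo:ergodic}
Suppose that $P(\N)\subseteq\N$. The following are equivalent:
\begin{enumerate}[\upshape (a)]
\item $P$ has degree at most one;
\item the averages \eqref{eq:averages} converge in norm whenever $X$ is uniformly convex and $T$ is power bounded;
\item the averages \eqref{eq:averages} converge weakly whenever $X$ is uniformly convex and $T$ is an invertible isometry.
\end{enumerate}
In particular, there are an invertible isometry $T$ of a uniformly convex space and a vector $x$ for which $\frac1N\sum_{n=1}^NT^{n^2}x$ has no weak limit.
\end{theorem}

For contractions on Hilbert space, the averages \eqref{eq:averages} converge for every $P$, by the spectral theorem, dilation and Weyl's theorem. Ter Elst and M\"uller \cite{tem} extended this to power bounded operators on Hilbert space, and Eisner and M\"uller \cite{em} to many further sequences. For related results on Hilbert and $L^r$-spaces, see Eisner and Lin \cite{el}.

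Reflexivity alone does not give convergence. Every bounded function supported on a set whose gaps tend to infinity is weakly almost periodic \cite{ruppert}, and hence is a matrix coefficient on a reflexive space \cite{meg}. That argument gives no uniform convexity. Theorem \ref{theo:ergodic} settles the uniformly convex case for all polynomials.

The space in our proof is a twisted sum of two sequence spaces, and its construction requires a set without large sumsets. For high powers, dense Sidon subsets are available \cite{powers}. For cubes, the existence of such subsets is a question of Erd\H{o}s (see \cite{cmpsy}), and for squares there are none; see Remark \ref{rem:two}. This is why Theorem \ref{theo:count} is needed.

\section{On varieties of grids}\label{sec:varieties}

This section contains the lower bounds for degrees on which Theorem \ref{theo:count} rests. Let $P$ have degree $d\geq2$. We may write
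\begin{equation}\label{eq:normal}
P(z)=\alpha Q(qz+r)+\gamma,
\end{equation}
where $q\geq1$ and $r$ are coprime integers, $\alpha\neq0$, and $Q\in\Q[z]$ is monic with no constant term and no term in $z^{d-1}$. Then $Q(z)=z^d$ exactly when $P$ has the form excluded in Theorem \ref{theo:count} (ii). The substitution $a\mapsto qa+r$ takes integer $P$-grids injectively to integer $Q$-grids, so it suffices to prove that theorem for $Q$. From now on, ``grid'' means $Q$-grid.

Varieties are closed affine varieties over $\C$, and the degree of a variety is the sum of the degrees of its irreducible components. We use the following standard facts; see \cite{fulton,heintz}.
\begin{itemize}
\item $\deg(V\cap W)\leq\deg V\deg W$ and $\deg(V\times W)=\deg V\deg W$.
\item The closure of the image of $V$ under a linear map has degree at most $\deg V$.
\end{itemize}
A {\it grid variety} of size $s\times t$ is an irreducible subvariety of $\C^{s\times t}$ which contains at least one grid and on which
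\begin{equation}\label{eq:grid}
Q(a_{ij})+Q(a_{11})=Q(a_{i1})+Q(a_{1j})\quad\text{for all }i,j.
\end{equation}
The grids form a dense open subset of such a variety. As $Q$ is monic, all the coordinates are integral over those of the first row and column. In particular the dimension is at most $s+t-1$.

\subsection{Moving one column at a time}

\begin{lemma}\label{lem:ramify}
Let $z_1,\dots,z_s$ lie in a field containing $\C$, with $z_1\notin\C$. If the elements $c_i=Q(z_i)-Q(z_1)$ are distinct complex numbers, then
\[
[\C(z_1,\dots,z_s):\C(z_1)]\geq2^{s-1}.
\]
\end{lemma}

\begin{proof}
Put $u=Q(z_1)$, and let $V$ be the set of critical values of $Q$, which is finite and non-empty. Each $\C(z_i)$ has degree $d$ over $\C(u)$, and its finite branch points form the set $V-c_i$.

Order $\C=\mathbb{R}^2$ lexicographically, let $v=\max V$, and adjoin the $z_i$ to $\C(u)$ in order of decreasing $c_i$. When $z_i$ is reached, the point $v-c_i$ exceeds every finite branch point of the earlier fields. Their compositum is therefore unramified over $v-c_i$, and cannot contain $z_i$. So the first step has degree $d$ and each later step has degree at least $2$. Now divide by $[\C(z_1):\C(u)]=d$.
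\end{proof}

\begin{proposition}\label{prop:relative}
Let $W$ be a grid variety with $s$ rows. If its projection to the first column has dimension at most $\dim W-l$, where $l\geq1$, then $\deg W\geq2^{(s-1)l}$.
\end{proposition}

\begin{proof}
Choose a grid in $W$. Let $Z$ be an irreducible component, through that grid, of its fibre under the projection. Then $\dim Z\geq l$ and $\deg Z\leq\deg W$. On $Z$, every column $(z_1,\dots,z_s)$ satisfies $Q(z_i)-Q(z_1)=c_i$, where the $c_i$ are distinct constants determined by the first column.

The function field of $Z$ is thus algebraic over the field generated by the first row. Hence there are $l$ columns whose top entries are algebraically independent on $Z$. The closure of the projection of $Z$ to any one of them is an irreducible curve, of degree at least $2^{s-1}$ by Lemma \ref{lem:ramify}. The projection to all $l$ columns has dimension $l$, so it is dense in the product of these curves. Therefore $\deg Z\geq2^{(s-1)l}$.
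\end{proof}

\subsection{Grid varieties of bounded degree}

\begin{proposition}\label{prop:absolute}
Let $\Delta\geq1$ be an integer, and let $m$ be sufficiently large in terms of $d$ and $\Delta$. Suppose that $W$ is a grid variety of size $m\times m$, of positive dimension and of degree at most $\Delta$. Then $Q(z)=z^d$ and $W$ is a line through the origin.
\end{proposition}

\begin{proof}
It suffices to treat curves. Indeed, if $\dim W\geq2$, then by Bertini's theorem a generic affine subspace of codimension $\dim W-1$ meets $W$ in an irreducible curve of the same degree, which contains a grid and misses the origin.

Let $L$ be the function field of the curve $W$. The coordinate functions $a_{ij}$ form a grid over $L$, say $Q(a_{ij})=x_i+y_j$. Let $H$ be the pull-back of the hyperplane at infinity to the smooth projective model of $W$. It is an effective divisor of degree at most $\Delta$, and $1$ and all the $a_{ij}$ belong to
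\[
\cL(H)=\{f\in L^\times:\dv f+H\geq0\}\cup\{0\}.
\]
A non-constant quotient $z$ of two elements of $\cL(H)$ satisfies $[L:\C(z)]\leq\Delta$. Choose an integer $n$ with $2^{n-1}>\Delta$ and $n>d(d-1)$, and put
\[
\kappa=2^{d\Delta},\qquad t=\kappa dn.
\]
We assume that $m\geq\max(t,n\kappa^{t^2})$.

\medskip
{\it Step 1. Let $u=1$, or else let $Q(z)=z^d$ and $0\neq u\in\cL(H)$. Suppose that there are $n$ rows whose differences $x_i-x_{i'}$ all lie in $\C u^d$, or $n$ columns with the corresponding property. Then every entry lies in $\C u$.}

Consider $n$ such rows and any column $j$. For these rows, the elements $z_i=a_{ij}/u$ satisfy $Q(z_i)-Q(z_{i'})\in\C\setminus\{0\}$ when $i\neq i'$. If some $z_i$ were non-constant, Lemma \ref{lem:ramify} would give $[L:\C(z_i)]\geq2^{n-1}>\Delta$. So all entries of these rows lie in $\C u$, and hence all differences $y_j-y_{j'}$ lie in $\C u^d$. The same argument, with rows and columns exchanged, now reaches every entry.

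For $u=1$ the conclusion is impossible, since $W$ is not a point. Thus among any $n$ rows there are two for which $x_i-x_{i'}\notin\C$.

\medskip
{\it Step 2. Fix $w\in L^\times$. As $z,z'\in\cL(H)$ range over the solutions of $Q(z')-Q(z)=w$, the difference $z'-z$ lies in at most $\kappa$ classes of $L^\times/\C^\times$.}

We have $z'-z\in\cL(H)$ and $w/(z'-z)\in\cL((d-1)H)$. Hence
\[
0\leq\dv(z'-z)+H\leq\dv w+dH.
\]
The divisor on the right has degree at most $d\Delta$, so at most $\kappa$ effective divisors lie below it.

\medskip
{\it Step 3. There are rows $i,i'$ with $w=x_{i'}-x_i\notin\C$, a set $J$ of $n$ columns, and $a,u\in\cL(H)$ with $u\neq0$, such that
\begin{equation}\label{eq:aligned}
a_{ij}=a+c_ju,\qquad a_{i'j}=a+c_j'u\qquad(j\in J),
\end{equation}
where $c_j,c_j'\in\C$ and the $c_j$ are distinct.}

Colour the row $i$ by the list of the classes of $a_{ij}-a_{ij'}$ in $L^\times/\C^\times$, for $j<j'\leq t$. By Step 2 there are at most $\kappa^{t^2}$ colours, so some $n$ rows share a colour. By Step 1, two of these, $i$ and $i'$, have $w=x_{i'}-x_i\notin\C$.

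By Step 2 again, there is a non-zero $u\in\cL(H)$ such that
\[
a_{i'j}-a_{ij}=\lambda_ju,\qquad\lambda_j\in\C^\times,
\]
for at least $dn$ of the first $t$ columns. The entries of a row are distinct, and $a_{ij}$ is a root of $Q(Z+\lambda_ju)-Q(Z)-w$, a polynomial in $Z$ of degree $d-1$. So no value of $\lambda_j$ occurs more than $d-1$ times, and we may choose a set $J$ of $n$ of these columns with distinct $\lambda_j$.

For distinct $j,j'\in J$ we have
\[
(a_{i'j}-a_{i'j'})-(a_{ij}-a_{ij'})=(\lambda_j-\lambda_{j'})u\neq0.
\]
The two brackets are scalar multiples of one another, as the rows have the same colour. Hence both lie in $\C u$, which gives \eqref{eq:aligned}.

\medskip
{\it Step 4. Conclusion.}

Over the algebraic closure of $L$, the projective plane curve given by $Q(Y)-Q(X)=w$ is smooth. Indeed, it has $d$ distinct points at infinity, and an affine singular point would make $w$ a difference of critical values of $Q$, hence a constant. So this curve is irreducible, and
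\[
\Phi(X,Y)=u^{-d}\bigl[Q(a+Yu)-Q(a+Xu)-w\bigr]
\]
is absolutely irreducible, with leading form $Y^d-X^d$. It vanishes at the $n$ points $(c_j,c_j')$ of $\C^2$.

Let $\partial$ be a non-zero $\C$-linear derivation of $L$; its kernel is $\C$. Applying $\partial$ to the coefficients of $\Phi$ gives a polynomial of degree less than $d$ which vanishes at the same points. Since $n>d(d-1)$, B\'ezout's theorem forces this polynomial to be zero. Thus $\Phi\in\C[X,Y]$.

The coefficient of $Y^{d-1}$ in $\Phi$ is $da/u$, so $a=cu$ for some $c\in\C$. It follows that $u\notin\C$, as otherwise $w$ would be constant. Write $Q(z)=\sum_lq_lz^l$. For $l\geq1$, the coefficient of $Y^l$ in $\Phi(X,Y-c)$ is $q_lu^{l-d}$, and it lies in $\C$. Hence $q_l=0$ for $1\leq l<d$, that is, $Q(z)=z^d$.

Finally, $a_{ij}\in\C u$ for $j\in J$, so $y_j-y_{j'}\in\C u^d$ for $j,j'\in J$. By Step 1 every entry lies in $\C u$, and so $W$ is a line through the origin.
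\end{proof}

\section{Proof of the counting result, Theorem \ref{theo:count}}\label{sec:count}

We use the determinant method in the form given by Broberg \cite[Theorem 1]{broberg}; see also \cite{salberger,elv}. Broberg's constants depend on a bound for the degrees of generators of the ideal of the variety. Such a bound exists in terms of the degree and the ambient dimension.

\begin{theorem}[Broberg]\label{theo:broberg}
Given $n,k,\Delta\geq1$ and $\eta>0$, there is a constant $C$ with the following property. Let $V\subseteq\mathbb{P}^n$ be a geometrically irreducible variety over $\Q$, of dimension $k$ and degree $\Delta$, and let $N\geq1$. Then the rational points of $V$ of height at most $N$ are covered by at most
\[
CN^{(k+1)\Delta^{-1/k}+\eta}
\]
hypersurfaces of degree at most $C$, none of which contains $V$.
\end{theorem}

\begin{lemma}\label{lem:cut}
Fix a size $s\times t$ and numbers $C,D\geq1$. There is $C'$ with the following property. Let $W$ be a grid variety of that size, of dimension $k\geq1$, with $D^k\leq\deg W\leq C$. Then for $N\geq1$, the integer grids in $W$ of height at most $N$ lie in at most $C'N^{(k+2)/D}$ grid varieties, each of dimension $k-1$ and degree at most $C'$.
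\end{lemma}

\begin{proof}
If $W$ is defined over $\Q$, apply Theorem \ref{theo:broberg} to its projective closure, with $\eta=1/D$. Otherwise $W^\sigma\neq W$ for some automorphism $\sigma$ of $\C$. Since $W^\sigma$ is an intersection of hypersurfaces of degree at most $C$, one of these fails to contain $W$, and it contains every rational point of $W$.

In either case, intersect $W$ with the hypersurfaces obtained, and keep the irreducible components which contain a grid. B\'ezout's inequality bounds their number and their degrees.
\end{proof}

Say that the size $s\times t$ is {\it $(k,\theta)$-covered} if there is a constant $C$ such that, for every $N\geq1$, the integer grids of that size and of height at most $N$ lie in at most $CN^\theta$ grid varieties of dimension at most $k$ and degree at most $C$. The varieties may depend on $N$. This notion is unchanged by transposition.

\begin{lemma}\label{lem:grow}
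If the size $m\times n$ is $(k,\theta)$-covered, then the size $m\times(n+1)$ is $(k,\theta+\gamma_k(m))$-covered, where
\[
\gamma_k(m)=(k+3)\,2^{-(m-1)/(k+1)}.
\]
\end{lemma}

\begin{proof}
For each $W$ in the cover, consider the $m\times(n+1)$ matrices which satisfy \eqref{eq:grid} and whose first $n$ columns form a point of $W$. They form a variety of bounded degree. Its dimension is at most $k+1$, since the top entry of the new column determines the other entries up to finitely many choices. Keep the components which contain a grid.

A component of dimension $k+1$ projects to a set of dimension at most $k$ in the first column. By Proposition \ref{prop:relative} its degree is at least $2^{m-1}$. Apply Lemma \ref{lem:cut} to each such component, with $D=2^{(m-1)/(k+1)}$.
\end{proof}

The essential feature of the next statement is that $k$ does not depend on $m$.

\begin{proposition}\label{prop:bounded}
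For every $\eps>0$ there is $k$ such that the size $m\times m$ is $(k,\eps)$-covered for all sufficiently large $m$.
\end{proposition}

\begin{proof}
Let $s\geq2$, and put $t=s^2$ and $k=2s$. The components of the variety \eqref{eq:grid} show that the size $s\times t$ is $(s+t-1,0)$-covered.

The first column has only $s$ entries. So by Proposition \ref{prop:relative}, a grid variety of this size and of dimension $l>2s$ has degree at least
\[
2^{(s-1)(l-s)}\geq\bigl(2^{(s-1)/2}\bigr)^l.
\]
Apply Lemma \ref{lem:cut}, with $D=2^{(s-1)/2}$, successively in the dimensions $l=s+t-1,\dots,2s+1$. We find that the size $s\times t$, and hence the size $t\times s$, is $(k,\theta_0)$-covered, where
\[
\theta_0=(s+t+1)^2\,2^{-(s-1)/2}.
\]

By Lemma \ref{lem:grow}, passing from $t\times s$ to $t\times t$ adds at most $t\gamma_k(t)$ to the exponent. Passing from $m\times m$ to $(m+1)\times(m+1)$, by adjoining a column and then a row, adds at most $2\gamma_k(m)$. Also
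\[
\sum_{m\geq t}\gamma_k(m)=\frac{\gamma_k(t)}{1-2^{-1/(k+1)}}\leq2(k+1)\gamma_k(t).
\]
Hence for every $m\geq t$ the size $m\times m$ is $(k,\theta)$-covered, with
\[
\theta=(s^2+s+1)^2\,2^{-(s-1)/2}+(s^2+8s+4)(2s+3)\,2^{-(s^2-1)/(2s+1)}.
\]
This tends to $0$ as $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:count}]
Take $k$ from Proposition \ref{prop:bounded} for $\eps/2$, and choose an integer $D$ with $k(k+2)/D\leq\eps/2$. Let $m$ be so large that the size $m\times m$ is $(k,\eps/2)$-covered, and that Proposition \ref{prop:absolute} applies with $\Delta=D^k$.

Every grid variety of this size and of dimension $l$, where $1\leq l\leq k$, then has degree at least $D^l$. The only exceptions are lines through the origin when $Q(z)=z^d$. Apply Lemma \ref{lem:cut} successively in the dimensions $k,k-1,\dots,1$, leaving such lines untouched. Each step adds at most $(k+2)/D$ to the exponent.

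Thus the integer grids of height at most $N$ lie in a union of $O(N^\eps)$ points and lines through the origin, and lines occur only if $Q(z)=z^d$. A line through the origin contains at most two primitive integer points. Both assertions follow.
\end{proof}

Let us call a set $E\subseteq\Q$ {\it $m$-free} if it contains no sumset $B+C$ with $|B|=|C|=m$.

\begin{corollary}\label{cor:density}
Let $P$ have degree at least two, and let $\delta>0$. There are $m$ and a set $A\subseteq\N$ of lower density at least $1-\delta$ such that $P(A)$ is $m$-free.
\end{corollary}

\begin{proof}
We use the notation \eqref{eq:normal}. If $P(A)$ is not $m$-free, then there is an $m\times m$ grid with all its entries in $qA+r$. Let $m_0\geq2$ be a size given by Theorem \ref{theo:count} for $Q$ and $\eps=1/4$.

Suppose first that $Q(z)\neq z^d$. Let $\cH$ be the set of heights of the integer grids of size $m_0\times m_0$. Then $A=\{n:|qn+r|\notin\cH\}$ omits only $O(N^{1/4})$ integers up to $N$, and $P(A)$ is $m_0$-free.

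Now suppose that $Q(z)=z^d$. Let $\cH$ be the set of heights of the primitive grids of size $m_0\times m_0$. Since $|\cH\cap[1,N]|=O(N^{1/4})$, there is an integer $h_0$ with $\sum_{h\in\cH,\,h>h_0}1/h<\delta$. Let
\[
A=\{n\in\N:\text{no }h\in\cH\text{ with }h>h_0\text{ divides }qn+r\}.
\]
As $q$ and $r$ are coprime, each $h$ excludes at most one residue class modulo $h$. Apart from a possible $n$ with $qn+r=0$, only the values $h\leq qN+|r|$ exclude integers up to $N$. So at most $\delta N+O(N^{1/4})$ such integers are excluded.

Take $m>\max(m_0,(2h_0+1)^2)$, and suppose that an $m\times m$ grid has all its entries in $qA+r$. Each $m_0\times m_0$ submatrix is an integer multiple of a primitive grid. The height of that primitive grid divides one of the entries, and is therefore at most $h_0$. Fix a non-zero entry $a$. Any entry lies in such a submatrix together with $a$, so it has the form $ab/c$ with integers $|b|,|c|\leq h_0$. This leaves fewer than $m$ possible values, whereas the $m$ entries of a row are distinct.
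\end{proof}

\begin{remark}\label{rem:two}
For the squares, one cannot exclude sumsets in which one summand has two elements. Let $A$ have positive lower density. There are at least a constant times $N^2$ pairs $a>b$ in $A\cap[1,N]$. The differences $a^2-b^2=(a-b)(a+b)$ take only $o(N^2)$ values, by Erd\H{o}s's multiplication table theorem \cite{erdos}. Hence the squares of the elements of $A$ contain sets $\{0,h\}+C$ with $h\neq0$ and $|C|$ arbitrarily large.
\end{remark}

\section{Proof of the ergodic result, Theorem \ref{theo:ergodic}}\label{sec:ergodic}

We pass from arithmetic to operators by the following proposition.

\begin{proposition}\label{prop:coefficient}
Let $E\subseteq\Z$ be $m$-free, where $m\geq2$. Let $\psi:\Z\to\C$ vanish off $E$ and satisfy $|\psi|\leq1$. Then there are a uniformly convex Banach space $X$, an invertible isometry $T$ of $X$, and vectors $x\in X$ and $x^*\in X^*$, such that
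\[
\langle T^nx,x^*\rangle=\psi(n)\quad\text{for all }n\in\Z.
\]
\end{proposition}

We construct $X$ from a homogeneous map which is nearly additive, in the manner of Enflo, Lindenstrauss and Pisier \cite{elp} and Kalton and Peck \cite{kp}.

Let $c_{00}$ be the space of finitely supported functions on $\Z$. For $v\in c_{00}$, let $I(v)$ consist of the $m-1$ points at which $|v|$ is largest, with ties broken by a fixed enumeration of $\Z$. Put
\[
S(v)=\sum_{e\in I(v)}v(e),\qquad\mu(v)=\max_{e\notin I(v)}|v(e)|.
\]
For $f\in c_{00}$ and $y\in\Z$, define
\[
f^y(e)=\psi(e)f(y+e),\qquad\Omega f(y)=S(f^y).
\]
Thus $\Omega$ is a convolution in which only the $m-1$ largest terms of each sum are kept. It is homogeneous, it commutes with the shift $\tau f(n)=f(n-1)$, and
\begin{equation}\label{eq:omega}
\|\Omega f\|_\infty\leq m\|f\|_2,\qquad\Omega\delta_n(0)=\psi(n).
\end{equation}

\begin{lemma}\label{lem:additive}
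Let $K=3m(m+2)$. For any $f_1,\dots,f_n\in c_{00}$ we have
\[
\Bigl\|\Omega\Bigl(\sum_if_i\Bigr)-\sum_i\Omega f_i\Bigr\|_{2m}\leq K\sum_i\|f_i\|_2.
\]
\end{lemma}

\begin{proof}
Given distinct integers $b_1,\dots,b_m$, fewer than $m$ integers $y$ satisfy $b_l-y\in E$ for all $l$, because $E$ is $m$-free. Substituting $b_l=y+e_l$, we obtain for $g_1,\dots,g_m\in c_{00}$ that
\begin{equation}\label{eq:free}
\sum_y\ \sum_{e_1,\dots,e_m\text{ distinct}}\ \prod_{l=1}^m|g_l^y(e_l)|^2\leq m\prod_{l=1}^m\|g_l\|_2^2.
\end{equation}

Fix $y$, and write $v_i=f_i^y$ and $v=\sum_iv_i$. Put
\[
u=\sum_iv_i1_{I(v_i)},\qquad M=\sum_i|v_i|1_{I(v_i)},\qquad I=I(M),
\]
\[
\sigma(y)=\sum_i\mu(v_i),\qquad R(y)=\sum_{e\notin I}M(e).
\]
Then $|u|\leq M$ and $\|v-u\|_\infty\leq\sigma(y)$. Since $\sum_iS(v_i)=\sum_eu(e)$, we get
\[
\Bigl|\sum_iS(v_i)-\sum_{e\in I}v(e)\Bigr|\leq R(y)+m\sigma(y).
\]
Off $I$ we have $|v|\leq R(y)+\sigma(y)$. The sets $I(v)\setminus I$ and $I\setminus I(v)$ have the same size, and the values of $|v|$ on the second do not exceed those on the first. So $S(v)$ differs from $\sum_{e\in I}v(e)$ by at most $2m(R(y)+\sigma(y))$. Together these estimates give
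\begin{equation}\label{eq:pointwise}
\Bigl|S(v)-\sum_iS(v_i)\Bigr|\leq3m\bigl(R(y)+\sigma(y)\bigr).
\end{equation}

It remains to bound $\sigma$ and $R$ in $\ell^{2m}(\Z)$. There are $m$ distinct points at which $|v_i|\geq\mu(v_i)$. Hence \eqref{eq:free} gives $\sum_y\mu(f_i^y)^{2m}\leq m\|f_i\|_2^{2m}$, and so
\[
\|\sigma\|_{2m}\leq2\sum_i\|f_i\|_2.
\]

The sum of $M$ over the complement of any set of at most $m-1$ points is at least $R(y)$. Therefore
\[
R(y)^m\leq\sum_{e_1,\dots,e_m\text{ distinct}}\ \prod_lM(e_l)
=\sum_{i_1,\dots,i_m}\ \sum_{\substack{e_1,\dots,e_m\text{ distinct}\\e_l\in I(f_{i_l}^y)}}\ \prod_l|f_{i_l}^y(e_l)|.
\]
The inner sum has at most $m^m$ terms. By the Cauchy--Schwarz inequality and \eqref{eq:free}, its $\ell^2$-norm as a function of $y$ is at most $m^{(m+1)/2}\prod_l\|f_{i_l}\|_2$. Summing over $i_1,\dots,i_m$ yields
\[
\|R\|_{2m}^m=\|R^m\|_2\leq m^m\Bigl(\sum_i\|f_i\|_2\Bigr)^m.
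\]
The lemma now follows from \eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coefficient}]
Let
\[
X_0=\{(g,f)\in\ell^\infty(\Z)\times c_{00}:g-\Omega f\in\ell^{2m}(\Z)\},
\]
and put $\rho(g,f)=\|g-\Omega f\|_{2m}+\|f\|_2$. Lemma \ref{lem:additive} shows that $X_0$ is a vector space, and that $\rho(\sum_i\xi_i)\leq(K+1)\sum_i\rho(\xi_i)$ for all finite families in $X_0$. Thus
\[
\|\xi\|=\inf\Bigl\{\sum_i\rho(\xi_i):\xi=\sum_i\xi_i\Bigr\}
\]
defines a norm with $(K+1)^{-1}\rho\leq\|\cdot\|\leq\rho$. Let $X$ be the completion.

The map $T(g,f)=(\tau g,\tau f)$ preserves $\rho$, so it extends to an invertible isometry of $X$. By \eqref{eq:omega}, the linear functional $x^*(g,f)=g(0)$ is bounded. For $x=(\Omega\delta_0,\delta_0)$ we have $T^nx=(\Omega\delta_n,\delta_n)$, whence $\langle T^nx,x^*\rangle=\psi(n)$.

The subspace $Y=\ell^{2m}(\Z)\times\{0\}$ is isomorphic to $\ell^{2m}(\Z)$, and is therefore closed. The distance from $(g,f)\in X_0$ to $Y$ is $\|f\|_2$, so $X/Y\cong\ell^2(\Z)$. By \cite{elp}, a Banach space is superreflexive whenever a closed subspace and the corresponding quotient are. By Enflo's theorem \cite{enflo}, the real space underlying $X$ then has an equivalent uniformly convex norm $|\cdot|_0$.

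Following \cite[Proposition 2.3]{bfgm}, put
\[
|\xi|=\sup\{|\lambda T^n\xi|_0:n\in\Z,\ |\lambda|=1\}.
\]
This is an equivalent complex norm for which $T$ is an isometry. There is $c>0$ with $|\lambda T^n\xi|_0\geq c|\xi|$ for all $\lambda$, $n$ and $\xi$. So if $|\xi|,|\xi'|\leq1$ and $|\xi-\xi'|\geq\eps$, then $\lambda T^n\xi$ and $\lambda T^n\xi'$ lie in the unit ball of $|\cdot|_0$ at distance at least $c\eps$. Their midpoint has norm at most $1-\delta_0(c\eps)$, where $\delta_0$ is the modulus of convexity of $|\cdot|_0$. Taking the supremum shows that $|\cdot|$ is uniformly convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ergodic}]
If $P(n)=an+b$, then $T^{P(n)}=T^{P(1)}(T^a)^{n-1}$. So (a) implies (b), by the mean ergodic theorem for power bounded operators on reflexive spaces. Clearly (b) implies (c).

Now let $P$ have degree at least two. By Corollary \ref{cor:density}, there are $m\geq2$ and a set $A$ of lower density at least $3/4$ for which $E=P(A)$ is $m$-free. After removing finitely many points we may assume that $P$ is injective on $A$.

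Let $\eta(n)=(-1)^k$ for $k!\leq n<(k+1)!$. The Ces\`aro means of $\eta$ have upper limit $1$ and lower limit $-1$. Define $\psi(P(n))=\eta(n)$ for $n\in A$, and $\psi=0$ off $E$. Take $X$, $T$, $x$ and $x^*$ from Proposition \ref{prop:coefficient}. Then
\[
\limsup_{N\to\infty}\Bigl|\frac1N\sum_{n=1}^N\langle T^{P(n)}x,x^*\rangle-\frac1N\sum_{n=1}^N\eta(n)\Bigr|\leq\frac12.
\]
Hence the real numbers $\frac1N\sum_{n=1}^N\langle T^{P(n)}x,x^*\rangle$ have upper limit at least $1/2$ and lower limit at most $-1/2$. So (c) fails.
\end{proof}

\begin{remark}
On $Y$ and on $X/Y$, the operator $T$ acts as the shift on $\ell^{2m}(\Z)$ and on $\ell^2(\Z)$, respectively. For both shifts the averages \eqref{eq:averages} tend to zero in norm. Thus, for every non-linear $P$, the ergodic theorem along $P$ is not preserved by extensions.
\end{remark}

Let $p_1<p_2<\cdots$ be the primes. For contractions on Hilbert space, the averages along $P(p_j)$ converge when $P$ has non-negative integer coefficients \cite{el}. The bound in Theorem \ref{theo:count} is strong enough to treat these averages too.

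\begin{corollary}
Let $P(\N)\subseteq\N$ and $\deg P\geq2$. There are an invertible isometry $T$ of a uniformly convex space and a vector $x$ for which $\frac1N\sum_{j=1}^NT^{P(p_j)}x$ has no weak limit.
\end{corollary}

\begin{proof}
We show that the set $A$ of Corollary \ref{cor:density} may be chosen to have lower relative density at least $3/4$ in the primes. If $Q(z)\neq z^d$ this is clear, since $A$ omits only $O(N^{1/4})$ integers up to $N$.

Let $Q(z)=z^d$. The moduli $h\in\cH$ with $h>\sqrt N$ exclude $O(N^{3/4})$ integers up to $N$. By the Brun--Titchmarsh inequality, a modulus $h\leq\sqrt N$ excludes at most $4N/(\varphi(h)\log N)$ primes up to $N$, where $\varphi$ is Euler's function. Since $|\cH\cap[1,N]|=O(N^{1/4})$ and $\varphi(h)\geq\sqrt{h/2}$, the series $\sum_{h\in\cH}1/\varphi(h)$ converges. So it suffices to take $h_0$ large.

Now argue as in the proof of Theorem \ref{theo:ergodic}, with $\psi(P(p_j))=\eta(j)$ for $p_j\in A$ and $\psi=0$ elsewhere.
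\end{proof}

\begin{thebibliography}{99}

\bibitem{aabl} N. Alon, O. Angel, I. Benjamini and E. Lubetzky, {\it Sums and products along sparse graphs}, Israel J. Math. 188 (2012), 353--384.

\bibitem{bfgm} U. Bader, A. Furman, T. Gelander and N. Monod, {\it Property (T) and rigidity for actions on Banach spaces}, Acta Math. 198 (2007), 57--105.

\bibitem{bp} E. Bombieri and J. Pila, {\it The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{broberg} N. Broberg, {\it A note on a paper by R. Heath-Brown: ``The density of rational points on curves and surfaces''}, J. Reine Angew. Math. 571 (2004), 159--178.

\bibitem{chm} L. Caporaso, J. Harris and B. Mazur, {\it Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997), 1--35.

\bibitem{cg} J. Cilleruelo and A. Granville, {\it Lattice points on circles, squares in arithmetic progressions and sumsets of squares}, in: Additive Combinatorics, CRM Proc. Lecture Notes 43, Amer. Math. Soc., 2007, 241--262.

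\bibitem{cmpsy} E. Croot, J. Mao, C. Pohoata, A. Sheffer and C. H. Yip, {\it A combinatorial large sieve for Sidon sets, distances, and norm forms}, arXiv:2606.17487.

\bibitem{powers} {\it Distinct sums and arithmetic means of powers}, preprint, arXiv:2612.29376.

\bibitem{el} T. Eisner and M. Lin, {\it On modulated ergodic theorems}, arXiv:1709.05322.

\bibitem{em} T. Eisner and V. M\"uller, {\it Power bounded operators and the mean ergodic theorem for subsequences}, arXiv:2001.05804.

\bibitem{elv} J. S. Ellenberg, B. Lawrence and A. Venkatesh, {\it Sparsity of integral points on moduli spaces of varieties}, Int. Math. Res. Not. IMRN 2023, no. 17, 15073--15101.

\bibitem{tem} A. F. M. ter Elst and V. M\"uller, {\it A van der Corput-type lemma for power bounded operators}, Math. Z. 285 (2017), 143--158.

\bibitem{enflo} P. Enflo, {\it Banach spaces which can be given an equivalent uniformly convex norm}, Israel J. Math. 13 (1972), 281--288.

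\bibitem{elp} P. Enflo, J. Lindenstrauss and G. Pisier, {\it On the ``three space problem''}, Math. Scand. 36 (1975), 199--210.

\bibitem{erdos} P. Erd\H{o}s, {\it Some remarks on number theory}, Riveon Lematematika 9 (1955), 45--48.

\bibitem{fulton} W. Fulton, {\it Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{gip} R. Greenfeld, M. Iliopoulou and S. Peluse, {\it On integer distance sets}, arXiv:2401.10821.

\bibitem{gyarmati} K. Gyarmati, {\it On a problem of Diophantus}, Acta Arith. 97 (2001), 53--65.

\bibitem{hb} D. R. Heath-Brown, {\it The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002), 553--595.

\bibitem{heintz} J. Heintz, {\it Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983), 239--277.

\bibitem{kp} N. J. Kalton and N. T. Peck, {\it Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. 255 (1979), 1--30.

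\bibitem{meg} M. Megrelishvili, {\it Fragmentability and representations of flows}, Topology Proc. 27 (2003), 497--544.

\bibitem{ruppert} W. A. F. Ruppert, {\it On weakly almost periodic sets}, Semigroup Forum 32 (1985), 267--281.

\bibitem{salberger} P. Salberger, {\it On the density of rational and integral points on algebraic varieties}, J. Reine Angew. Math. 606 (2007), 123--147.

\end{thebibliography}

\end{document}
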